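\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{charter}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
{\large\bf Equilibrium with limited participation via Lipschitz BSDEs}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}
\vskip .4in

Weston proved that a Radner equilibrium exists when two exponential agents trade an annuity and only one of them may hold the stock. The equilibrium is built from the unique $\sS^\infty\times\bmo$ solution of a system of three quadratic backward stochastic differential equations (BSDEs). We give a short proof of these results under the original assumptions. An explicit change of variables removes every quadratic term. It leaves two equations that are Lipschitz on an invariant square, and one linear equation with bounded coefficients. A single concavity inequality then verifies the optimality of both agents. Beyond basic stochastic calculus, we use only well-posedness and scalar comparison for Lipschitz BSDEs.

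\section{Introduction}\label{section:intro}

We revisit the limited participation economy of Weston~\cite{W22}, in which two agents with exponential utility consume over a finite horizon and one of them is barred from the stock market. Our aim is a simpler proof that this economy has an equilibrium.

The model goes back to Basak and Cuoco~\cite{BC98}, whose existence result is for logarithmic agents. Guasoni, Larsen and Leoni~\cite{GLL25} treat agents with a common power utility by solving a singular ODE. Weston~\cite{W22} allows a non-Markovian dividend and, following Weston and \v{Z}itkovi\'c~\cite{WZ20}, lets the agents trade an annuity in place of a bank account. Her result has two parts: a certain quadratic BSDE system has a unique $\sS^\infty\times\bmo$ solution, and this solution generates an equilibrium.

Quadratic systems need not be solvable, as Frei and dos Reis~\cite{FDR11} showed. The proof in~\cite{W22}, which is the only earlier one that we know, puts a truncation of two of the equations in the diagonally quadratic form of Hu and Tang~\cite{HT16}. It then invokes a theorem of Fan, Hu and Tang~\cite{FHT20}, which itself rests on the scalar quadratic theory, a local contraction in $\sS^\infty\times\bmo$, and the pasting of local solutions. Removing the truncation and solving the third equation each require a change of measure driven by a BMO martingale. The verification uses the reverse H\"older inequality and a separate optimality argument for each agent.

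We prove both parts without quadratic BSDE theory, theorems on BMO martingales, or changes of measure. Three observations make this possible. First, the quadratic terms are an effect of the coordinates: two of them vanish on taking exponentials, and the last vanishes on multiplying by one of these exponentials. Second, the only nonlinearity that survives is $x(1-\log x)$. It is at most $1$ everywhere and nonnegative on $(0,1]$, and these two facts trap the solution in an explicit square. Third, each agent's consumption differs from her stock dividend by a bounded process, so all the integrability needed for verification comes from the dividend.

Several ingredients are borrowed. The model, the BSDE system and the candidate equilibrium are those of~\cite{W22}. So are, up to scaling, our first two linear coordinates. Their symmetric equations have the form found in~\cite[Theorem 3.1]{WZ20} for an economy with only an annuity, and the weighted-average identity in \eqref{eqn:identities} has a counterpart there. Exponentiation is the classical Cole--Hopf device; see Kobylanski~\cite{K00} for its use with scalar BSDEs. Invariant convex sets for BSDEs are studied by Buckdahn, Quincampoix and R\u{a}\c{s}canu~\cite{BQR00}, and rectangles by Xu~\cite{X10}, although we need none of their results. Verification through marginal utility is the martingale method of Karatzas, Lehoczky and Shreve~\cite{KLS87}, which \cite{W22} applies to the unconstrained agent. Our contribution is the reduction of the whole system to Lipschitz equations, together with the shorter verification.

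Section~\ref{section:set-up} recalls the model, and Section~\ref{section:main-results} states the two theorems. Section~\ref{section:implications} records two by-products of the argument. Section~\ref{section:proofs} gives the proofs, which use no result from~\cite{W22}.

\section{Model set-up}\label{section:set-up}

Fix $T<\infty$ and a one-dimensional Brownian motion $B$ on $(\Omega,\sF,\bP)$, with augmented filtration $(\sF_t)_{t\in[0,T]}$ and $\sF=\sF_T$. All processes are progressively measurable, and stopping times take values in $[0,T]$. We write $\sS^\infty$ for the continuous, uniformly bounded processes, and $\zeta\in\sL^2$ if $\E[\int_0^T|\zeta_t|^2dt]<\infty$. We write $\zeta\in\bmo$ if there is a constant $C$ with
$$
\E\left[\int_\tau^T|\zeta_t|^2dt\,\Big|\,\sF_\tau\right]\le C\quad\text{for every stopping time }\tau.
$$
Directly from this definition, $\bmo$ is a linear subspace of $\sL^2$ that contains the bounded processes and is stable under multiplication by them.

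The dividend satisfies $dD=\mu_D\,dt+\sigma_D\,dB$ with $D_0\in\R$.

\begin{assumption}\label{asm}
For some constant $M>0$, we have $|\mu_D|\le M$ and $1/M\le\sigma_D\le M$ on $[0,T]\times\Omega$.
\end{assumption}

\noindent{\bf The financial market.}
There is one share of an annuity, which pays at rate $1$, and one share of a stock, which pays at rate $D$. At time $T$ they pay $1$ and $D_T$. We look for prices of the form
\begin{align}
dA&=-dt+A(\mu_A\,dt+\sigma_A\,dB), & A_T&=1,\label{def:A-dyn}\\
dS&=(-D+\mu_S+S\mu_A)\,dt+(\sigma_S+S\sigma_A)\,dB, & S_T&=D_T.\label{def:S-dyn}
\end{align}
A {\it state price deflator} is a process $\xi>0$ that makes $\xi A+\int_0^\cdot\xi_t\,dt$ and $\xi S+\int_0^\cdot\xi_tD_t\,dt$ local martingales. A strategy $(\theta,\psi,c)$ lists an annuity position, a stock position and a consumption rate. Its wealth is $X:=\theta A+\psi S$.

\begin{definition}
For a state price deflator $\xi$ and $x\in\R$, the set $\sA(\xi,x)$ of {\it admissible} strategies consists of those for which
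\begin{enumerate}
\item the positions $\theta,\psi$ are bounded, $\int_0^T|c_t|dt$ is a.s.\ finite, and $\E[\int_0^T\xi_t|c_t|dt]<\infty$;
\item $X$ is continuous, $X_0=x$, and
\begin{equation}\label{eqn:sf}
dX=\theta(dA+dt)+\psi(dS+D\,dt)-c\,dt.
\end{equation}
\end{enumerate}
\end{definition}

\noindent{\bf Economic agents.}
Agent $i\in\{1,2\}$ has utility $U_i(t,x):=-\exp(-\rho_it-\alpha_ix)$, where $\alpha_i>0$ and $\rho_i\ge0$. She starts with $\theta_{i,0-}\in\R$ annuity shares, where $\theta_{1,0-}+\theta_{2,0-}=1$, and agent $1$ also starts with the stock. The initial wealths are thus $x_1:=\theta_{1,0-}A_0+S_0$ and $x_2:=\theta_{2,0-}A_0$. Agent $i$ maximizes
\begin{equation}\label{def:objective}
\E\left[\int_0^TU_i(t,c_t)\,dt+U_i(T,X_T)\right]
\end{equation}
over $\sA(\xi,x_i)$, subject to $\psi=0$ when $i=2$.

\medskip
\noindent{\bf Equilibrium.}
Prices must make the agents' optimal demands add up to the supply.

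\begin{definition}
A {\it Radner equilibrium with limited participation} consists of continuous semimartingales $A,S$ and strategies $(\theta_1,\psi_1,c_1)$, $(\theta_2,0,c_2)$ such that, for some state price deflator $\xi$,
\begin{enumerate}
\item each agent's strategy is admissible and solves her problem \eqref{def:objective};
\item $\theta_1+\theta_2=1$, $\psi_1=1$ and $c_1+c_2=1+D$ on $[0,T]$.
\end{enumerate}
\end{definition}

\section{Main results}\label{section:main-results}

Let $\alpha_\Sigma:=(1/\alpha_1+1/\alpha_2)^{-1}$ and $\rho_\Sigma:=\alpha_\Sigma(\rho_1/\alpha_1+\rho_2/\alpha_2)$. The BSDE system of~\cite{W22} has unknowns $\big((a,Z_a),(Y_1,Z_1),(Y_2,Z_2)\big)$. With the abbreviations
\begin{equation}\label{def:lambda}
A:=e^a,\qquad
\lambda_1:=\alpha_1\sigma_D\left(1-Z_2-\frac{Z_a}{\alpha_\Sigma}\right),\qquad
\lambda_2:=\alpha_2\sigma_DZ_2,
\end{equation}
it reads
\begin{equation}\label{def:bsde}
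\begin{split}
da&=\sigma_DZ_a\,dB+\left(-\frac1A+\alpha_\Sigma\mu_D+\rho_\Sigma-\frac{\alpha_\Sigma\lambda_1^2}{2\alpha_1}-\frac{\alpha_\Sigma\lambda_2^2}{2\alpha_2}\right)dt,\\
dY_1&=\sigma_DZ_1\,dB+\left(-\frac{\rho_1}{\alpha_1}+\frac{1+a+\alpha_1Y_1}{\alpha_1A}-\frac{\lambda_1^2}{2\alpha_1}+\lambda_1\sigma_DZ_1\right)dt,\\
dY_2&=\sigma_DZ_2\,dB+\left(-\frac{\rho_2}{\alpha_2}+\frac{1+a+\alpha_2Y_2}{\alpha_2A}+\frac{\lambda_2^2}{2\alpha_2}\right)dt,\\
a_T&=Y_{1,T}=Y_{2,T}=0.
\end{split}
\end{equation}
An $\sS^\infty\times\bmo$ solution is one with $a,Y_1,Y_2\in\sS^\infty$ and $Z_a,Z_1,Z_2\in\bmo$. The candidate prices are $A$ and
\begin{equation}\label{def:S}
S:=A\left(D-\frac a{\alpha_\Sigma}-Y_1-Y_2\right).
\end{equation}
The candidate market price of risk $\kappa$ and price coefficients are
\begin{equation}\label{def:coefficients}
\begin{split}
\kappa&:=\alpha_1\sigma_D\left(1-\frac{Z_a}{\alpha_2}-Z_2\right),\qquad \sigma_A:=\sigma_DZ_a,\\
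\mu_A&:=\alpha_\Sigma\mu_D+\rho_\Sigma+\frac{\sigma_A^2}2-\frac{\alpha_\Sigma}2\left(\frac{(\kappa-\sigma_A)^2}{\alpha_1}+\frac{\lambda_2^2}{\alpha_2}\right),\\
\sigma_S&:=A\sigma_D\left(1-\frac{Z_a}{\alpha_\Sigma}-Z_1-Z_2\right),\qquad
\mu_S:=\sigma_S\left(\sigma_A+\alpha_1\sigma_DZ_1+\frac{\alpha_1\sigma_S}A\right).
\end{split}
\end{equation}
The next two statements are Theorems 3.1 and 3.2 of~\cite{W22}. Together they show that an equilibrium exists under Assumption~\ref{asm}.

\begin{theorem}\label{thm:char}
Let Assumption~\ref{asm} hold, and take an $\sS^\infty\times\bmo$ solution of \eqref{def:bsde}. Set
\begin{align}
X_1&:=A\left(\theta_{1,0-}+\frac{S_0}{A_0}+\int_0^\cdot\frac1A\left(\mu_S-\sigma_S\sigma_A-\frac a{\alpha_1}-Y_1\right)dt+\int_0^\cdot\frac{\sigma_S}A\,dB\right),\label{def:X1}\\
X_2&:=A\left(\theta_{2,0-}-\int_0^\cdot\frac1A\left(\frac a{\alpha_2}+Y_2\right)dt\right),\label{def:X2}
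\end{align}
and
$$
\psi_1:=1,\qquad\psi_2:=0,\qquad\theta_i:=\frac{X_i-\psi_iS}A,\qquad c_i:=\frac a{\alpha_i}+\frac{X_i}A+Y_i.
$$
Then $A$ and $S$ obey \eqref{def:A-dyn} and \eqref{def:S-dyn} with the coefficients \eqref{def:coefficients}, and $\xi_t:=\alpha_1\exp(-\rho_1t-\alpha_1c_{1,t})$ is a state price deflator. The strategy $(\theta_i,\psi_i,c_i)$ has wealth $X_i$, belongs to $\sA(\xi,x_i)$, and is optimal for agent $i$. These prices and strategies form a Radner equilibrium with limited participation.
\end{theorem}

\begin{theorem}\label{thm:existence}
If Assumption~\ref{asm} holds, then \eqref{def:bsde} has exactly one $\sS^\infty\times\bmo$ solution.
\end{theorem}

\section{Equilibrium implications}\label{section:implications}

Both observations below are read off from the proofs, and neither is used in them.

\subsection{Absence of bubbles}
By \eqref{eqn:envelope} and the boundedness of $c_1-D$, the two local martingales in the definition of a deflator are dominated by an integrable random variable. They are therefore martingales, and
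$$
\xi_tA_t=\E\left[\xi_T+\int_t^T\xi_s\,ds\,\Big|\,\sF_t\right],\qquad
\xi_tS_t=\E\left[\xi_TD_T+\int_t^T\xi_sD_s\,ds\,\Big|\,\sF_t\right].
$$
This recovers the conclusion of \cite[Section 4.1]{W22} that neither asset has a bubble.

\subsection{Explicit price bounds}
Let
\begin{equation}\label{def:K}
K:=1+\max\left(\rho_1+\alpha_1M+\tfrac12\alpha_1^2M^2,\ \rho_2\right).
\end{equation}
The annuity price is a weighted geometric mean of the two processes bounded in \eqref{eqn:square}. Hence $e^{-K(T-t)}\le A_t\le e^{K(T-t)}$ for all $t\in[0,T]$.

\section{Proofs}\label{section:proofs}

Both proofs use the same linear coordinates. Recall that $\psi_1=1$ and $\psi_2=0$, and put
$$
w_i:=\frac{\alpha_\Sigma}{\alpha_i},\qquad b_i:=\alpha_i\psi_i\sigma_D,\qquad k_i:=\rho_i+\alpha_i\psi_i\mu_D-\frac{b_i^2}2.
$$
Then $w_1+w_2=1$, the $b_i$ are bounded, and $|k_i|\le K-1$ for the constant $K$ in \eqref{def:K}. Given It\^o processes $a,Y_1,Y_2$ with volatilities $\sigma_DZ_a,\sigma_DZ_1,\sigma_DZ_2$, define
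$$
u_1:=\alpha_1\left(\frac a{\alpha_\Sigma}+Y_2\right),\qquad u_2:=-\alpha_2Y_2,\qquad H:=\frac{u_1}{\alpha_1}+Y_1,
$$
and let $v_1,v_2,h$ be their volatilities. This linear map is invertible, and it gives
\begin{gather}
a=w_1u_1+w_2u_2,\qquad\frac{u_1-a}{\alpha_1}=\frac{a-u_2}{\alpha_2}=\frac a{\alpha_2}+Y_2,\label{eqn:identities}\\
\lambda_i=b_i-v_i,\qquad\sigma_D-h=\frac{\lambda_1}{\alpha_1}-\sigma_DZ_1.\label{eqn:vols}
\end{gather}
It preserves the class $\sS^\infty\times\bmo$ in both directions, since $\sigma_D$ and $1/\sigma_D$ are bounded.

\begin{lemma}\label{lemma:linear}
The system \eqref{def:bsde} is equivalent to
\begin{align}
du_i&=v_i\,dB+\left(\rho_i+\alpha_i\psi_i\mu_D-\frac{1+a-u_i}A-\frac{\lambda_i^2}2\right)dt, & u_{i,T}&=0,\quad i=1,2,\label{eqn:u}\\
dH&=h\,dB+\left(\mu_D+\frac HA-\lambda_1(\sigma_D-h)\right)dt, & H_T&=0.\label{eqn:H}
\end{align}
\end{lemma}

\begin{proof}
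The equation for $u_2$ is $-\alpha_2$ times the one for $Y_2$. In the drift of $u_1/\alpha_1=a/\alpha_\Sigma+Y_2$, the terms in $\rho_2$ and $\lambda_2$ cancel. By \eqref{eqn:identities}, what remains is
$$
\mu_D+\frac{\rho_1}{\alpha_1}-\frac{\lambda_1^2}{2\alpha_1}+\frac1A\left(-\frac1{\alpha_1}+\frac a{\alpha_2}+Y_2\right)
=\mu_D+\frac{\rho_1}{\alpha_1}-\frac{\lambda_1^2}{2\alpha_1}-\frac{1+a-u_1}{\alpha_1A}.
$$
Adding the drift of $Y_1$ gives $\mu_D+H/A-\lambda_1(\lambda_1/\alpha_1-\sigma_DZ_1)$, which is the drift in \eqref{eqn:H} by \eqref{eqn:vols}. These linear combinations are invertible, so the converse holds too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We work with \eqref{eqn:u} and \eqref{eqn:H}.

\step{Prices.}
By \eqref{def:coefficients} and \eqref{eqn:vols},
$$
\kappa=\lambda_1+\sigma_A,\qquad\sigma_S=A(\sigma_D-h),\qquad\mu_S=\kappa\sigma_S.
$$
The drift of $a$ is therefore $\mu_A-\sigma_A^2/2-1/A$, which gives \eqref{def:A-dyn}. Since $S/A=D-H$, equation \eqref{eqn:H} says that $S_T=D_T$ and
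\begin{equation}\label{eqn:ratio}
A\,d(S/A)=\sigma_S\,dB+(\lambda_1\sigma_S-H)\,dt.
\end{equation}
The product rule for $A\cdot(S/A)$ now gives \eqref{def:S-dyn}.

\step{Self-financing and market clearing.}
By definition, $X_i=\theta_iA+\psi_iS$, $X_{i,0}=x_i$ and $\theta_{i,0}=\theta_{i,0-}$. Subtracting \eqref{eqn:ratio} from the expression for $A\,d(X_1/A)$ given by \eqref{def:X1} when $i=1$, and using \eqref{def:X2} when $i=2$, we find
\begin{equation}\label{eqn:theta-c}
A\,d\theta_i=\frac{u_i-a}{\alpha_i}\,dt,\qquad\text{while}\qquad c_i=\theta_i+\psi_iD-\frac{u_i-a}{\alpha_i}.
\end{equation}
Thus $\theta_i$ and $c_i-\psi_iD$ are bounded, and $c_{i,T}=X_{i,T}$. Moreover, $dX_i=\theta_i\,dA+\psi_i\,dS+A\,d\theta_i$ is exactly \eqref{eqn:sf}. Summing \eqref{eqn:theta-c} over $i$ and using \eqref{eqn:identities} gives $\theta_1+\theta_2=1$ and $c_1+c_2=1+D$.

\step{Marginal utilities.}
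Let $\xi_{i,t}:=\partial_xU_i(t,c_{i,t})=\alpha_i\exp(-\rho_it-\alpha_ic_{i,t})$, so that $\xi_1=\xi$. By \eqref{eqn:theta-c},
$$
\log(\xi_iA)=\log\alpha_i-\rho_it-\alpha_i\theta_i-\alpha_i\psi_iD+u_i.
$$
By \eqref{eqn:u} and \eqref{eqn:theta-c}, this process has differential $-\lambda_i\,dB-(1/A+\lambda_i^2/2)\,dt$. Hence
$$
d(\xi_iA)+\xi_i\,dt=-\xi_iA\lambda_i\,dB,\qquad i=1,2.
$$
Together with \eqref{eqn:ratio}, this shows that $\xi_1S=(\xi_1A)(S/A)$ has drift
$$
-\xi_1S/A+\xi_1(\lambda_1\sigma_S-H)-\xi_1\lambda_1\sigma_S=-\xi_1D.
$$
So $\xi$ is a state price deflator. Now let $(\theta,\psi,c)\in\sA(\xi,x_i)$ have wealth $X$, with $\psi=0$ if $i=2$, and put $N:=\xi_iX+\int_0^\cdot\xi_{i,t}c_t\,dt$. The product rule and \eqref{eqn:sf} give
$$
dN=\theta\big(d(\xi_iA)+\xi_i\,dt\big)+\psi\big(d(\xi_iS)+\xi_iD\,dt\big).
$$
For either agent, $N$ is thus a local martingale starting from $\xi_{i,0}x_i$.

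\step{Integrability.}
Let $D^*:=\sup_{t\le T}|D_t|$. For $q\in\R$, the process $e^{qD}$ is at most a constant times the stochastic exponential of $q\int_0^\cdot\sigma_D\,dB$, which is a square-integrable martingale because $\sigma_D$ is bounded. By Doob's inequality, $D^*$ has all exponential moments. The processes $A$, $H$ and $c_i-\psi_iD$ are bounded. So, for any bounded $\theta,\psi$ and $X=\theta A+\psi S$, there is a constant $C$ such that
\begin{equation}\label{eqn:envelope}
\xi_i\,(1+|c_i|+|X|)\le G:=Ce^{(\alpha_1+1)D^*},\qquad\text{and}\qquad\E[G^2]<\infty.
\end{equation}
In particular, $(\theta_i,\psi_i,c_i)$ has finite expected utility. It belongs to $\sA(\xi,x_i)$, because \eqref{eqn:envelope} controls $\xi$ and $\xi|c_1|$, and $c_2$ is bounded. Write $N_i$ for its process $N$. Then $N_i$ is dominated by an integrable random variable, so $\E[N_{i,T}]=\xi_{i,0}x_i$.

\step{Optimality for both agents.}
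Consider a competing strategy for agent $i$, with $X$ and $N$ as above. We may assume that its expected utility is finite. Then $\E[\int_0^Te^{-\alpha_ic_t}dt]<\infty$, so the negative part $c^-$ lies in $\sL^2$. The local martingale $N$ is thus bounded below by the integrable random variable $-G(1+\int_0^Tc_t^-dt)$, and Fatou's lemma gives $\E[N_T]\le\xi_{i,0}x_i=\E[N_{i,T}]$. Since $U_i(t,\cdot)$ is concave and $c_{i,T}=X_{i,T}$,
$$
\int_0^T\big(U_i(t,c_t)-U_i(t,c_{i,t})\big)dt+U_i(T,X_T)-U_i(T,X_{i,T})\le N_T-N_{i,T}.
$$
Taking expectations completes the proof.
\end{proof}

For Theorem~\ref{thm:existence}, we need two classical facts about the $\R^n$-valued BSDE
\begin{equation}\label{eqn:standard}
dY=Z\,dB-f(t,Y,Z)\,dt,\qquad Y_T=\eta\in\R^n.
\end{equation}
Call the driver $f$ {\it standard} if it is progressively measurable, Lipschitz in $(y,z)$ uniformly in $(t,\omega)$, and $f(\cdot,0,0)\in\sL^2$.
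\begin{itemize}
\item[(L1)] If $f$ is standard, then \eqref{eqn:standard} has a unique solution in $\sL^2\times\sL^2$, and $\E[\sup_t|Y_t|^2]<\infty$. See Pardoux and Peng~\cite{PP90} or \cite[Theorem 2.1]{EPQ97}.
\item[(L2)] Let $n=1$, and let $(Y,Z)$ and $(Y',Z')$ be the solutions for standard drivers $f$ and $f'$ with the same $\eta$. If $f(t,Y'_t,Z'_t)\ge f'(t,Y'_t,Z'_t)$ holds $dt\otimes d\bP$-a.e., then $Y\ge Y'$. See \cite[Theorem 2.2]{EPQ97}. By a change of sign, the same holds with both inequalities reversed.
\end{itemize}
The next lemma is the usual energy estimate in conditional form.

\begin{lemma}\label{lemma:energy}
If $f$ is standard and $f(\cdot,0,0)\in\bmo$, then the solution in {\rm(L1)} lies in $\sS^\infty\times\bmo$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $f$ and $\gamma:=1+2L+2L^2$. Then
$$
2y\cdot f(t,y,z)\le\gamma|y|^2+\tfrac12|z|^2+|f(t,0,0)|^2.
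$$
Apply It\^o's formula to $e^{\gamma t}|Y_t|^2$. The stochastic integral is a martingale by (L1) and the Burkholder--Davis--Gundy inequality. Hence, for every stopping time $\tau$,
$$
|Y_\tau|^2+\frac12\E\left[\int_\tau^T|Z_t|^2dt\,\Big|\,\sF_\tau\right]
\le e^{\gamma T}\left(|\eta|^2+\E\left[\int_\tau^T|f(t,0,0)|^2dt\,\Big|\,\sF_\tau\right]\right).
$$
The right side is bounded by a constant that does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lemma:linear}, it suffices to treat \eqref{eqn:u}--\eqref{eqn:H}.

\step{Removing the quadratic terms.}
Set
$$
P_i:=e^{u_i},\qquad R:=P_1H,
$$
with volatilities $Q_i=P_iv_i$ and $W=P_1(h+Hv_1)$. By \eqref{eqn:identities}, $A=P_1^{w_1}P_2^{w_2}$. For $p\in(0,\infty)^2$, define
$$
F_i(p):=g\left(\frac{p_i}{p_1^{w_1}p_2^{w_2}}\right),\qquad\text{where }g(x):=x(1-\log x).
$$
We have $P_i(1+a-u_i)/A=F_i(P)$ and $(v_i^2-\lambda_i^2)/2=b_iv_i-b_i^2/2$. So It\^o's formula turns \eqref{eqn:u} into
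\begin{equation}\label{eqn:P}
dP_i=Q_i\,dB-\big(F_i(P)-k_iP_i-b_iQ_i\big)\,dt,\qquad P_{i,T}=1,\quad i=1,2.
\end{equation}
With $\nu:=k_1+A^{-1}\log(P_1/A)$, the drift of $P_1$ is $P_1(\nu-1/A+b_1v_1)$. By the product rule, the drift of $R$ divided by $P_1$ is
\begin{multline*}
H\left(\nu-\frac1A+b_1v_1\right)+\left(\mu_D+\frac HA-(b_1-v_1)(\sigma_D-h)\right)+v_1h\\
=\nu H+b_1(h+Hv_1)+\mu_D-b_1\sigma_D+\sigma_Dv_1.
\end{multline*}
The quadratic term $v_1h$ has cancelled, and \eqref{eqn:H} becomes
\begin{equation}\label{eqn:R}
dR=W\,dB+\big(\nu R+b_1W+(\mu_D-b_1\sigma_D)P_1+\sigma_DQ_1\big)\,dt,\qquad R_T=0.
\end{equation}
The map $(u_1,u_2,H)\mapsto(P_1,P_2,R)$ is a smooth diffeomorphism of $\R^3$ onto $(0,\infty)^2\times\R$, so these computations are reversible, with $v_i=Q_i/P_i$ and $h=W/P_1-Hv_1$. Thus the $\sS^\infty\times\bmo$ solutions of \eqref{eqn:u}--\eqref{eqn:H} correspond one-to-one to the $\sS^\infty\times\bmo$ solutions of \eqref{eqn:P}--\eqref{eqn:R} in which $P_1$ and $P_2$ are bounded below by a positive constant. We show that there is exactly one of the latter.

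\step{Existence for \eqref{eqn:P}.}
Since $g\le1$ on $(0,\infty)$ and $g\ge0$ on $(0,1]$,
\begin{equation}\label{eqn:signs}
F_i\le1,\qquad\text{and}\qquad F_i(p)\ge0\ \text{ whenever }p_i=\min(p_1,p_2).
\end{equation}
Let $\ell_t:=e^{-K(T-t)}$, and let $\pi_t$ be the coordinatewise projection of $\R^2$ onto the square $[\ell_t,1/\ell_t]^2$. The functions $F_i$ are smooth on $[\ell_0,1/\ell_0]^2$, so
$$
f_i(t,p,q):=F_i(\pi_t(p))-k_{i,t}\,p_i-b_{i,t}\,q_i,\qquad i=1,2,
$$
is a standard driver, and $f(\cdot,0,0)$ is bounded. Let $(P,Q)$ be its solution with terminal value $(1,1)$. By Lemma~\ref{lemma:energy}, $(P,Q)\in\sS^\infty\times\bmo$.

Whatever the other coordinates are, \eqref{eqn:signs} and $|k_i|\le K-1$ give
\begin{align*}
f_i(t,p,q)&\ge-K\ell_t &&\text{if }(p_i,q_i)=(\ell_t,0),\\
f_i(t,p,q)&\le1+(K-1)/\ell_t\le K/\ell_t &&\text{if }(p_i,q_i)=(1/\ell_t,0).
\end{align*}
Regard the equation for $P_i$ as a scalar BSDE with a standard driver, in which the other component of $P$ is a given process. The pairs $(\ell,0)$ and $(1/\ell,0)$ solve \eqref{eqn:standard} with terminal value $1$ and drivers $-Ky$ and $Ky$, respectively. By (L2),
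\begin{equation}\label{eqn:square}
\ell\le P_i\le1/\ell,\qquad i=1,2.
\end{equation}
Hence $\pi_t(P_t)=P_t$, so $(P,Q)$ solves \eqref{eqn:P}, and $P_i\ge\ell_0>0$.

\step{Uniqueness for \eqref{eqn:P}.}
Given two solutions in the required class, both processes $P$ stay in a common square $[\varepsilon,1/\varepsilon]^2$ with $\varepsilon>0$. They then solve the BSDE whose driver is $f$ with $\pi_t$ replaced by the projection onto that square. This driver is standard, so the two solutions coincide by (L1).

\step{The linear equation.}
With $(P,Q)$ now determined, $\nu$ and $b_1$ are bounded, and $(\mu_D-b_1\sigma_D)P_1+\sigma_DQ_1\in\bmo$. By (L1) and Lemma~\ref{lemma:energy}, equation \eqref{eqn:R} has exactly one solution in $\sS^\infty\times\bmo$.
\end{proof}

\end{document}
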